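# An Optimal Feedback Modem for Individual Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider feedback communication over a causal channel on which no assumption is made: the alphabets are general, and the channel may have unbounded memory and react to its input. We show that once the distribution of the transmitted signal is fixed, there is a best modem. On every channel it asymptotically matches each of $2^{o(n)}$ reference modems with that signal distribution, or each member of a countable family such as the computable ones, provided the references keep $o(n)$ bits in flight. Its rate is a function of the input and output sequences, for which we prove a coding theorem and a matching converse. For finite alphabets we also characterize the achievable rate functions when the input is unconstrained, and show that the randomness required does not grow with the block length.

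## I. Introduction

Communication without a statistical model of the noise was studied by Shayevitz and Feder [1] and by Eswaran et al. [2]. In the basic example $y_t=x_t\oplus e_t$, with an arbitrary error sequence, feedback and common randomness yield the capacity of the binary symmetric channel having the same fraction of errors. Lomnitz and Feder [3] removed the channel model altogether. In their *individual channel* setting the input is drawn from a prescribed prior, the output is arbitrary, and the rate is promised as a function of the two sequences. They achieved the empirical mutual information, and a Gaussian counterpart for real alphabets.

This line of work is modeled on universal source coding, where one compressor matches every reference machine on every sequence. The corresponding goal is one modem that matches every reference modem on every channel. The empirical mutual information falls short of this goal, since it misses even the noiseless channel $y_t=x_{t-1}$. Richer rate functions are known [4], but each leaves open whether yet another modem does better.

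Consider the following question. Several engineers design modems for an unknown medium. They may use feedback, learning and unlimited memory, but their signals must have the same statistics, say i.i.d. Gaussian. Only one modem can be connected, and the medium may remember forever what was sent. Can we build a modem that is as good as the best design, whatever the medium turns out to be?

Without a further condition the answer is no, because a design may keep a constant fraction of the whole message undelivered (Section VII-D). If each design keeps only $o(n)$ bits in flight, the answer is yes. This is our main result. The tools behind it also address the questions in [3] on memory, continuous alphabets, outer bounds, the choice of input and the amount of randomization.

## II. Overview of the main results

We first describe the ideas informally. A *metric* assigns to each time interval a number whose mean is at most 1 when the channel is disconnected. A large value is evidence that the input influenced the output during that interval.

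The central observation is that every modem defines a metric. Take two to the power of the number of bits it delivers in an interval, and average over its message and common randomness given the input and output. Over a disconnected channel the modem can deliver only the bits already in flight, so after a small normalization this average is a metric. In the other direction, rateless coding turns any metric into a modem. Modems cannot be run together, but their metrics can be added, and the modem built from the sum matches them all. Since the signal statistics are unchanged, the channel cannot notice the replacement.

Two further results concern finite alphabets. With an unconstrained input, a rate function is achievable exactly when no known channel rules it out by a directed information bound. Also, approaching the rate within $\delta$ with error probability $\epsilon\le\delta$ takes $O(\delta^{-1}\log(1/\epsilon))$ random bits in total, and this order is optimal.

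The closest earlier work is [4]. It characterizes the rate functions achievable *at a fixed rate*, shows that the goodput of any system is such a function, and gives sufficient conditions for achieving a rate function adaptively. Our scheme is a variant of the one in [3], [4], and our converse starts from the goodput idea. The new steps are the converse on intervals and the rate function (2), at which the two directions meet.

Universal modems were previously known against block codes [5] and finite-state feedback schemes [7] on additive channels. In [6] they were obtained against block codes on channels with fading memory, or on any channel if the code is judged under the worst history before each block. That scheme adapts the prior, which our Theorem 1 does not. Merhav [8] gives an individual-sequence converse for block finite-state decoders without feedback. Theorem 1 restricts neither the channel nor the memory of the references.

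Several tools are borrowed. Merging is the basis of universal tests in algorithmic randomness [11] and of universal decoding for a given code ensemble [9], [10]. Our metrics are conditional e-values [12]. The minimax step follows [16]. List decoding followed by authentication is due to Langberg [13], and was made rateless in [14] with a key of order $\log n$ bits. The lower bound on the key uses the hypothesis testing approach to authentication [15].

## III. Definitions

The alphabets $\mathcal X,\mathcal Y$ are standard Borel spaces and all maps are measurable. Logarithms are base 2, and $\log^+u=\max(\log u,0)$.

A **channel** $V$ is any sequence of kernels $V_t(dy_t\mid x^t,y^{t-1})$. A **prior** $Q$ is any sequence of kernels $Q_t(dx_t\mid x^{t-1},y^{t-1})$. We write $\mathsf E_y[\,\cdot\mid x^s]$ for the expectation when the output is held fixed at $y$ and $x^s$ is continued by drawing from $Q$. This describes a disconnected channel.

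**Modems.** The message $W$ is an infinite sequence of fair bits. The common randomness $S$ is independent of $W$ and takes values in a standard Borel space. The encoder sends $X_t=\phi_t(S,W,Y^{t-1})$. From $(S,Y^t)$ the decoder computes a count $B_t\ge B_{t-1}$, with $B_0=0$, and a distribution $p_t$ for the message bits numbered $B_{t-1}+1,\dots,B_t$. Its **score** is

$$g_t=B_t-B_{t-1}+\log p_t\big(W_{B_{t-1}+1}^{B_t}\big),\qquad G_{s,t}=\sum_{s<r\le t}g_r,\qquad G_n=G_{0,n}.$$

A **hard decision** modem reports point masses, so $G_n=B_n$ if it has made no error and $G_n=-\infty$ otherwise. Soft reports let a reference keep its credit despite occasional errors. For example, a decoder of $k$-bit packets can put probability $1/2$ on its decision and spread the rest uniformly. It then scores at least $k-1$ for a correct packet and at least $-1$ for a wrong one.

Let $d$ be a nondecreasing function with nonnegative integer values. A modem has **window** $d$ if $B_t-B_{t-1}\le d(t)$ and $\phi_t$ uses only the first $B_{t-1}+d(t)$ message bits. The window limits the bits in flight, but not memory or computation. Any protocol that sends successive packets of $o(n)$ bits has window $o(n)$.

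A modem has **prior** $Q$ if, on every channel, $Q_t$ is the conditional law of $X_t$ given $(X^{t-1},Y^{t-1})$. The proof of Theorem 2 shows that every modem with a window has a prior. On a given channel, modems with the same prior produce the same law of $(X,Y)$. We can therefore place them on one probability space, with common $(X,Y)$ and with their own variables $(S,W)$ conditionally independent given $(X,Y)$. We call this the **common run**.

**Metrics.** A metric for $Q$ is a family of nonnegative functions $M_{s,t}(x^t,y^t)$, $0\le s<t$, such that

$$\mathsf E_y[M_{s,t}\mid x^s]\le1\quad\text{for all }x^s,\ y^t.\tag{1}$$

Put $M_{s,s}=1$. For a nondecreasing function $\lambda\ge0$, define a function of $(x^n,y^n)$ by

$$\Phi_n(M,\lambda)=\min_{0=s_0<s_1<\dots<s_k=n}\ \sum_{j=1}^k\Big[\log^+M_{s_{j-1},\,s_j-1}+\lambda(s_j)\Big].\tag{2}$$

The minimum is also over $k$. The last symbol of each interval is left out of the metric and is paid for by $\lambda$. Finally, let $\ell_\epsilon(t)=\log(2t^3/\epsilon)$, so that

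$$\sum_{0\le s<t<\infty}2^{-\ell_\epsilon(t)}\le\epsilon.\tag{3}$$

## IV. Statement of the main results

**Theorem 1 (optimal modem).** Fix a prior $Q$ and $\epsilon\in(0,1)$. In each case below there is a hard decision modem with prior $Q$ whose probability of ever making an error is at most $\epsilon$ on every channel. Let $B_n$ be its count and $G^i_n$ the score of reference $i$ in the common run.

(a) Given a horizon $n$ and $N$ references with prior $Q$ and constant window $d$, put

$$\Lambda=2d+2\log(2Nn^3/\epsilon),\qquad G=\max_i\max_{0\le t\le n}G^i_t.$$

On every channel, with probability at least $1-2\epsilon$, there is no error and

$$B_n\ \ge\ G-\Big(1+\frac Gn\Big)\sqrt{n\Lambda}-1.$$

(b) Given countably many references with prior $Q$ and windows $d_i(t)=o(t)$, on every channel, with probability at least $1-\epsilon$, there is no error and

$$G^i_n\le(1+o(1))B_n+o(n)\quad\text{for every }i.$$

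In particular, $\liminf B_n/n\ge\sup_i\liminf G^i_n/n$, and the same holds for $\limsup$.

If $Q$ does not depend on the output, the only feedback this modem needs is an end-of-block flag, although the references may use full feedback. Section VII-D shows that none of the three hypotheses (common prior, $d=o(n)$, $\log N=o(n)$) can be dropped. Theorem 1 is a consequence of the following coding theorem.

**Theorem 2 (converse and direct part).** Fix a prior $Q$.

(a) Every modem with prior $Q$ and window $d$ has a metric $M$ such that, for every $\epsilon\in(0,1)$ and every channel, with probability at least $1-\epsilon$,

$$G_n\le\Phi_n(M,\,2d+\ell_\epsilon)\quad\text{for all }n.$$

(b) Let $M$ be a metric, $\epsilon\in(0,1)$, and $K$ a nondecreasing function with positive integer values. There is a hard decision modem with prior $Q$ and window $K$ such that $\Pr(\text{error}\mid X,Y)\le\epsilon$ almost surely, for every message and channel. In the absence of errors it satisfies the following, for all $n$ and all nondecreasing $\lambda\ge0$. If $K$ is constant, then

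$$B_n\ge\frac{K}{K+\lambda(n)+\ell_\epsilon(n)}\,\Phi_n(M,\lambda)-K.\tag{4}$$

If $K(t)=o(t)$ and $\lambda(2t)+\log t=o(K(t))$, then

$$\Phi_n(M,\lambda)\le(1+\eta_n)B_n+\eta_nn,\tag{5}$$

where $\eta_n\to0$ depends only on $K,\lambda,\epsilon$.

We now free the input, and assume that the alphabets are finite with at least two letters. A sequence of rate functions $R_n(x^n,y^n)$ is **achievable** if there are hard decision modems with constant windows $d_n=o(n)$ and arbitrary priors such that

$$\inf_V\Pr\{G_n\ge n(R_n-\delta)\}\to1\quad\text{for every }\delta>0.$$

Cut the block into $k$ frames at the times $t_b=\lfloor bn/k\rfloor$. For a prior $Q$ and a channel $V$ with joint law $P$, let

$$\imath_k=\sum_{b=1}^k\imath^{(b)},\qquad \imath^{(b)}=\log\frac{\prod_{t_{b-1}<t\le t_b}V_t(Y_t\mid X^t,Y^{t-1})}{P\big(Y_{t_{b-1}+1}^{t_b}\mid X^{t_{b-1}},Y^{t_{b-1}}\big)}.$$

The denominator is defined for every history by running $Q$ and $V$ from it, and the ratio is taken as 0 where the denominator vanishes. For $k=1$ this is the directed information density [18].

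**Theorem 3 (achievable rate functions).** $R_n$ is achievable if and only if, for every $k\ge1$ and $\delta>0$,

$$\inf_V\ \sup_Q\ \Pr\{\imath_k\ge n(R_n-\delta)\}\to1.\tag{6}$$

The prior in (6) may be chosen with full knowledge of the channel.

For the last result, let $R^*=\log|\mathcal X|-\hat H(x\mid y)$, where $\hat H$ is the empirical conditional entropy. This is at least the empirical mutual information, and it cannot be met vacuously by a degenerate input. No input distribution is imposed here.

**Theorem 4 (randomness).** Let the alphabets be finite and $\delta,\epsilon\in(0,1/8]$.

(a) For each $n$ let $\Phi_n$ be given by (2), for any prior and metric and a constant $\lambda_n=o(n)$. For all large $n$ there is a hard decision modem whose entire randomness is $O\big(\delta^{-1}\log\frac1{\delta\epsilon}\big)$ fair bits, such that for every message and channel

$$\Pr\big\{G_n\ge\min(\Phi_n,\,n\log|\mathcal X|)-\delta n\big\}\ge1-\epsilon.$$

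The implied constant depends only on the alphabet sizes. In particular, the rate $R^*-\delta$ is attained.

(b) Let $\mathcal X=\{0,1\}$ and $\mathcal Y=\{0,1,?\}$. If a hard decision modem satisfies $\Pr\{G_n\ge n(R^*-\delta)\}\ge1-\epsilon$ on every channel, then

$$H(S)\ge\Big\lfloor\frac n{\lceil2\delta n\rceil}\Big\rfloor\Big[(1-\epsilon)\log\frac1{\epsilon+2^{-\delta n}}-1\Big].$$

For $\epsilon\le\delta$ and large $n$, both bounds are of order $\delta^{-1}\log(1/\epsilon)$.

## V. The proposed rate adaptive scheme

Choose maps $\psi_t$ such that $\psi_t(x^{t-1},y^{t-1},\xi)$ has law $Q_t(\cdot\mid x^{t-1},y^{t-1})$ when $\xi$ is uniform on $[0,1]$; see [20, Lemma 3.22]. The common randomness consists of independent uniform variables $\xi_{t,m}$, one for each time $t$ and finite binary string $m$. The **codeword of $m$ after $x^s$** is the continuation

$$x_t=\psi_t(x^{t-1},y^{t-1},\xi_{t,m}),\qquad t>s.$$

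For an i.i.d. prior this is the usual random codebook.

Transmission proceeds in rateless blocks. A block that starts after time $s$ is handled as follows.

1. The encoder takes the next $K(s)$ message bits as an index $m$. It sends the codeword of $m$ after the inputs it has actually sent.
2. The decoder holds an estimate $\hat x^s$ of those inputs, and forms the codeword after $\hat x^s$ of every $m'\in\{0,1\}^{K(s)}$. It ends the block at the first time $t$ at which some codeword satisfies
$$\log M_{s,t}\ge K(s)+\ell_\epsilon(t).\tag{7}$$
3. The decoder outputs the first such $m'$ in lexicographic order, appends its codeword to $\hat x^s$, and signals the end of the block.

Blocks are never abandoned. In the absence of errors the decoder therefore knows all inputs of the completed blocks, so the metric may depend on the entire past.

## VI. Proofs of the main results

### A. Two constructions of metrics

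**Lemma 1.** (i) If $M^i$ are metrics and $\pi_i>0$ have sum at most 1, then $M=\sum_i\pi_iM^i$ is a metric, and

$$\Phi_n(M^i,\lambda)\le\Phi_n\big(M,\lambda+\log(1/\pi_i)\big).$$

(ii) Let $(t_{b-1},t_b]$ be consecutive frames, with factors $e_b(x^{t_b},y^{t_b})\ge0$ satisfying $\mathsf E_y[e_b\mid x^{t_{b-1}}]\le1$. Let $M_{s,t}$ be the product of $e_b$ over the frames contained in $(s,t]$. Then $M$ is a metric. If a constant $\lambda\ge0$ satisfies $\log e_b\le\lambda$ on a given pair $(x^n,y^n)$ whenever $t_b\le n$, then on that pair

$$\Phi_n(M,\lambda)\ge\sum_{b:\,t_b\le n}\log e_b.$$

*Proof.* Part (i) follows from linearity and $\log^+M^i_{s,t}\le\log^+M_{s,t}+\log(1/\pi_i)$. In (ii), condition (1) follows by iterated expectation. For any partition in (2), a frame that lies in no interval $(s_{j-1},s_j-1]$ contains one of $s_1,\dots,s_k$. There are at most $k$ such frames, and the $k$ terms $\lambda$ cover their contribution. ∎

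### B. The converse: Theorem 2(a)

*The posterior of the modem.* Write $\omega=(S,W)$ and $b_t=B_{t-1}+d(t)$, a function of $(S,y^{t-1})$ that is nondecreasing in $t$. Call a law of $\omega$ *$t$-fresh* if, given $S$ and the first $b_t$ message bits, the remaining bits are independent and fair. Such a law is also $(t+1)$-fresh.

Let $\kappa_0$ be the law of $\omega$. We construct $t$-fresh laws $\kappa_t(d\omega\mid x^t,y^{t-1})$ recursively. Kernels on a product of standard Borel spaces can be disintegrated measurably in their parameters [19, Section 7.4.3]. Hence the law of $(\phi_t(\omega,y^{t-1}),\omega)$ under $\kappa_{t-1}$ factors as

$$Q'_t(dx_t\mid x^{t-1},y^{t-1})\,\kappa_t(d\omega\mid x^t,y^{t-1}).$$

This joint law is unchanged if the bits after position $b_t$ are redrawn, because $\kappa_{t-1}$ is $t$-fresh and $\phi_t$ ignores those bits. We include the redrawing in $\kappa_t$, which makes it $t$-fresh for every history.

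By construction,

$$\int\kappa_t\,dQ'_t=\kappa_{t-1}\quad\text{for every history}.\tag{8}$$

On any channel, $Y_t$ is conditionally independent of $\omega$ given $(X^t,Y^{t-1})$. By induction, $\kappa_t$ is the conditional law of $\omega$ given $(X^t,Y^t)$, and $Q'$ is a prior of the modem.

*The metric.* Let $Z_{s,t}=2^{G_{s,t}}$, a function of $(\omega,y^t)$, and set

$$M_{s,t}=2^{-d(s)}\int Z_{s,t}\,d\kappa_t.$$

Fix $y$. By (8), the expectation in (1) under $Q'$ equals $2^{-d(s)}\int Z_{s,t}\,d\kappa_s$. Given $S$, the counts and reports are fixed, and

$$Z_{s,t}=2^{B_t-B_s}\,p\big(W_{B_s+1}^{B_t}\big)$$

for a probability distribution $p$. The law $\kappa_s$ is $s$-fresh and $b_s\le B_s+d(s)$. So, given $S$, each value of $W_{B_s+1}^{B_t}$ has probability at most $2^{d(s)-(B_t-B_s)}$. Summing over these values gives $\int Z_{s,t}\,d\kappa_s\le2^{d(s)}$, which proves (1) for $Q'$.

The priors $Q$ and $Q'$ agree almost surely on every channel. Multiply $M_{s,t}$ by the indicator that $Q_r$ and $Q'_r$ coincide along the given history for all $r\le t$. The result satisfies (1) for $Q$, and on every channel

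$$\mathsf E[Z_{s,t}\mid X^t,Y^t]=2^{d(s)}M_{s,t}.\tag{9}$$

*The bound.* By (9), Markov's inequality and (3), with probability at least $1-\epsilon$,

$$G_{s,t}\le\log^+M_{s,t}+d(t)+\ell_\epsilon(t)\quad\text{for all }s<t.$$

Also $g_t\le d(t)$. For any partition, write $G_n=\sum_j(G_{s_{j-1},s_j-1}+g_{s_j})$ and apply these two bounds to each term. Minimizing over partitions gives the claim. ∎

### C. The direct part: Theorem 2(b)

*Prior and error probability.* Fix the message, and generate the channel outputs from independent uniform variables $\zeta_t$. The index $m_t$ in use at time $t$ is determined before time $t$. Put $v_t=\xi_{t,m_t}$. Let $\tilde\xi_{t,\cdot}$ be the array $\xi_{t,\cdot}$ with entry $m_t$ replaced by a new independent uniform variable.

Given the past, the variables $v_t,\zeta_t,\tilde\xi_{t,\cdot}$ are independent and uniform. Since $X_t=\psi_t(X^{t-1},Y^{t-1},v_t)$, the modem has prior $Q$, whether or not errors occur. Moreover, $(X,Y)$ is a function of $(v,\zeta)$ and is therefore independent of $\tilde\xi$.

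Suppose the first error occurs in the block $(s,t]$. Then $\hat x^s=X^s$, and a wrong index satisfies (7). Its codeword after $X^s$ is generated from $\tilde\xi$.

Now condition on $(X,Y)$ and fix $s$, $t$ and an index. By (1), the codeword generated from $\tilde\xi$ satisfies (7) with probability at most $2^{-K(s)-\ell_\epsilon(t)}$. A union bound over the $2^{K(s)}$ indices and over all $s<t$ gives $\epsilon$, by (3).

*Rate.* Suppose there is no error. Partition $(0,n]$ at the block ends, including $n$ as the last point. The true codeword did not satisfy (7) at time $s_j-1$, since its block had not ended then. With $\Lambda=\lambda+\ell_\epsilon$, this gives

$$\Phi_n\le\sum_j\big[K(s_{j-1})+\Lambda(s_j)\big],\qquad\sum_jK(s_{j-1})\le B_n+K(n).\tag{10}$$

For constant $K$ there are at most $B_n/K+1$ intervals, and (4) follows.

For (5), fix $\eta>0$. Choose $T$ such that $\Lambda(2t)\le\eta K(t)$ and $\Lambda(t)\le\eta t$ for all $t\ge T$. We bound $\sum_j\Lambda(s_j)$ over three classes of intervals.

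- Those with $s_{j-1}<T$ contribute at most $T\Lambda(n)=o(n)$.
- Of the others, those with $s_j\le2s_{j-1}$ contribute at most $\eta(B_n+K(n))$.
- The rest satisfy $\Lambda(s_j)\le\eta s_j\le2\eta(s_j-s_{j-1})$, and contribute at most $2\eta n$.

Since $K(n)=o(n)$ and $\eta$ is arbitrary, (5) follows. ∎

### D. The optimal modem: Theorem 1

For (a), let $M$ be the average of the $N$ metrics given by Theorem 2(a). Apply that theorem to each reference with $\epsilon/N$, and use Lemma 1(i). With probability at least $1-\epsilon$,

$$G^i_t\le\Phi_t(M,\,2d+\ell_\epsilon+2\log N)\quad\text{for all }i,t.$$

Run the scheme with $M$ and $K=\lceil\sqrt{n\Lambda}\rceil$. In the common run, $\Phi_t$ is the same random variable for all the modems. If there is also no error, then (4) and $B_n\ge B_t$ give

$$B_n\ge\frac{K}{K+\Lambda}G-K\ge G-\frac\Lambda KG-K,$$

which implies the claim.

For (b), take $M=\sum_{i\ge1}2^{-i}M^i$. The functions

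$$D_m(t)=m\Big(\log(t+2)+\sum_{i\le m}d_i(2t)\Big)$$

are nondecreasing in both $m$ and $t$, and each is $o(t)$. Choose $0=T_1<T_2<\cdots$ such that $D_m(t)\le t/m$ for $t\ge T_m$ and $m\ge2$. Set $K(t)=\lceil D_m(t)\rceil$ for $T_m\le t<T_{m+1}$. Then $K(t)=o(t)$, and $d_i(2t)+\log t=o(K(t))$ for every $i$.

Almost surely, for each $i$ the conclusion of Theorem 2(a) holds with $\epsilon=1/r$ for some integer $r$. Hence $G^i_n\le\Phi_n(M,\,2d_i+\ell_{1/r}+i)$ for all $n$, and (5) completes the proof. ∎

### E. Achievable rate functions: Theorem 3

*Necessity.* Let $Q$ and $M$ be the prior and metric of a modem achieving $R_n$. Fix a channel and a frame $(s,t]=(t_{b-1},t_b]$. In the expectation of $M_{s,t}2^{-\imath^{(b)}}$ the channel probabilities cancel, leaving

$$\mathsf E\big[M_{s,t}2^{-\imath^{(b)}}\mid x^s,y^s\big]\le\sum_{y_{s+1}^t}P(y_{s+1}^t\mid x^s,y^s)\,\mathsf E_y[M_{s,t}\mid x^s]\le1.$$

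By (9) and Markov's inequality, $G_{s,t}\le\imath^{(b)}+d_n+\log n$ except with probability $1/n$. Thus $G_n\le\imath_k+k(d_n+\log n)$ except with probability $k/n$, uniformly in $V$. This gives (6).

*Sufficiency for a known channel.* Fix $\delta>0$, and choose $k$ with $3\log|\mathcal Y|/\sqrt k<\delta$. Given $V$, choose $Q$ within $1/n$ of the supremum in (6). The factors $e_b=2^{\imath^{(b)}}$ satisfy $\mathsf E_y[e_b\mid x^{t_{b-1}}]\le1$ by the definition of $P$.

Put $\lambda=\lceil n/k\rceil\log|\mathcal Y|+\log n$. Except with probability $k/n$, every denominator in $\imath_k$ is at least $2^{-\lambda}$. In that case every $\imath^{(b)}\le\lambda$, and Lemma 1(ii) gives $\Phi_n\ge\imath_k$.

Run the scheme with $\epsilon=1/n$ and $K=\lceil\lambda\sqrt k\rceil$. For large $n$ we have $\ell_\epsilon(n)\le\lambda$ and $K\le\delta n$. Using $\imath_k\le k\lambda$ in (4), in the absence of errors,

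$$B_n\ge\imath_k-3\lambda\sqrt k-1\ge\imath_k-\delta n.$$

So each channel has a modem with window $K$ for which $G_n\ge n(R_n-2\delta)$ with probability $1-o(1)$, uniformly in $V$.

*Removing knowledge of the channel.* For fixed $n$ there are finitely many deterministic channels, and finitely many deterministic hard decision modems with window $K$. Consider the game between them whose payoff is the probability, over $W$, that $G_n\ge n(R_n-2\delta)$.

The mixed strategies of one player are exactly the channels, and those of the other are exactly the modems with common randomness. By the minimax theorem, one modem succeeds with probability $1-o(1)$ on all channels. Letting $\delta\to0$ slowly with $n$ completes the proof. ∎

### F. Randomness: Theorem 4

*Part (a).* Let $c=\log|\mathcal X|$ and set

$$K=\Big\lceil\frac{\delta n}2\Big\rceil,\qquad J=\Big\lceil\frac{nc}K\Big\rceil\le\frac{3c}\delta,\qquad\gamma=\frac{\delta^2}{32c},$$

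$$L=\Big\lceil\frac{2\log(|\mathcal X||\mathcal Y|)}\gamma\Big\rceil,\qquad a=\Big\lceil\log\frac{JL^2}\epsilon\Big\rceil.$$

For $k\in\{K,a\}$, say that $m\in\{0,1\}^k$ *passes after $x^s$* at the first time $t\le n$ at which its codeword has $\log M_{s,t}\ge k+\gamma n$.

Fix $(s,x^s,y^n,k)$. The indices pass independently, each with probability at most $n2^{-k-\gamma n}$. Hence $L$ or more pass with probability at most $(n2^{-\gamma n})^L\le n^L(|\mathcal X||\mathcal Y|)^{-2n}$. There are at most $2n(|\mathcal X||\mathcal Y|)^n$ choices of $(s,x^s,y^n,k)$. For large $n$ we can therefore *fix* the variables $\xi$ so that fewer than $L$ indices pass in every case.

The modem sends at most $J$ blocks. Each block has its own key $(\alpha,\beta)$, uniform on $GF(2^a)^2$. The key defines pairwise independent uniform passwords $\pi_i=\alpha+i\beta$, where the ranks $i=1,\dots,L$ are identified with distinct field elements. In total $2aJ$ random bits are used, which is of the stated order. A block runs as follows.

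1. The encoder sends the codeword of its $K$ message bits. Indices that pass are ranked in order of passing, with ties broken lexicographically. Through the feedback, the encoder knows this ranking.
2. When its own index passes, with rank $i$, the encoder switches to the codeword of $\pi_i$.
3. The decoder follows each index that has passed. If an index has rank $i'$, the decoder continues its codeword, from its passing time, with the codeword of $\pi_{i'}$. The block ends when one of these passwords passes, and the corresponding index is output.

To bound the error probability, suppose the earlier blocks are correct, and consider the run in which the current block is never ended. It agrees with the real run up to the first decision.

In this run, $Y^n$ depends on the block's key only through the password $\pi_i$ of the true index, and the rank $i$ is determined before $\pi_i$ is used. If the true index never passes, $Y^n$ is independent of the key. In either case, given $Y^n$ and the history before the block, the password of each wrong index is uniform.

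There are fewer than $L$ wrong indices on the list, and for each of them fewer than $L$ password values pass. The block is thus in error with probability at most $L^22^{-a}\le\epsilon/J$.

Now suppose there are no errors and $b$ blocks are completed. If $b=J$, then $B_n\ge nc$. Otherwise, partition time at the block ends and at the switches in step 2. For large $n$ we have $a,\lambda_n\le\gamma n$, so each block contributes at most $K+5\gamma n$ to (2). Hence, for large $n$,

$$\Phi_n\le(b+1)(K+5\gamma n)\le B_n+K+5\gamma nJ\le B_n+\delta n.$$

To obtain $R^*$, take the uniform prior. For each conditional type $T(x\mid y)$, apply Lemma 1(ii) with frames of length one and $e_t=|\mathcal X|\,T(x_t\mid y_t)$. Average these metrics. Then $\Phi_n\ge nR^*$ for $\lambda_n=c+|\mathcal X||\mathcal Y|\log(n+1)$.

*Part (b).* Let $P$ be the law of $(S,X^n)$ on the noiseless channel. Take integers $s\ge0$ and $t=s+\lceil2\delta n\rceil\le n$. Let $E$ be the set of pairs $(S,y^t)$ for which the decoder reports at least $t-\delta n$ bits on receiving $y^t$ followed by erasures.

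On the channel that copies $t$ symbols and erases the rest, $nR^*\ge t$. Therefore $P((S,X^t)\in E)\ge1-\epsilon$.

Next consider the channel that copies $s$ symbols, outputs a forged continuation drawn from $P(x_{s+1}^t\mid X^s)$, and erases the rest. Given $S$ and the coins of the forger, there are only $2^s$ possible outputs. The decoder can thus report $t-\delta n$ correct bits with probability at most $2^{-\delta n}$. Since it errs with probability at most $\epsilon$, the event $E$ now has probability at most $\epsilon+2^{-\delta n}$.

The divergence between these two laws of $(S,Y^t)$ is $I_P(S;X_{s+1}^t\mid X^s)$. By data processing,

$$I_P(S;X_{s+1}^t\mid X^s)\ge(1-\epsilon)\log\frac1{\epsilon+2^{-\delta n}}-1.$$

Sum over consecutive segments and use $I_P(S;X^n)\le H(S)$. ∎

## VII. Examples

### A. Continuous alphabets and channels with memory

Let $\mathcal X,\mathcal Y$ be Euclidean spaces and let the prior be i.i.d. with marginal $q$. A single modem has the following property in the absence of errors. If, along some times $n_j$, the empirical distribution of the sliding $k$-blocks of $(x,y)$ converges weakly to $\mu$, then

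$$\liminf_j\frac{B_{n_j}}{n_j}\ge\frac1kI_\mu(X^k;Y^k).$$

This holds for all $k$ simultaneously, with no exceptional set of inputs and no moment conditions.

To see this, let $f$ range over a countable uniformly dense set of compactly supported continuous functions on $\mathcal X^k\times\mathcal Y^k$. The function

$$\tilde f(x,y)=f(x,y)-\log\int2^{f(x',y)}q^k(dx')$$

is bounded and continuous. Apply Lemma 1(ii) with factors $2^{\tilde f}$ to each of the $k$ alignments of frames of length $k$. Mix over $k$, $f$ and the alignment, and use (5) with $K(t)=\lceil\sqrt{t+1}\rceil$. At each time the best alignment collects at least $1/k$ of the sliding sum, so the rate is at least $\frac1k\int\tilde f\,d\mu$.

By Jensen's inequality,

$$\int\tilde f\,d\mu\ge\int f\,d\mu-\log\int2^f\,d(q^k\times\mu_Y).$$

The Donsker–Varadhan formula says that the supremum of the right side over bounded continuous $f$ is $D(\mu\,\|\,q^k\times\mu_Y)$, which is at least $I_\mu(X^k;Y^k)$. Dominated convergence shows that our countable set gives the same supremum.

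In particular, with a Gaussian prior the modem has unbounded rate on $y_t=x_{t-1}$ and on $y_t=x_t^2$, the two channels on which the scheme of [3] fails.

### B. Computable modems

Let the alphabets be finite and the prior uniform i.i.d. With $\mathsf K$ denoting prefix Kolmogorov complexity, Kraft's inequality shows that

$$\log M^*_{s,t}=(t-s)\log|\mathcal X|-\mathsf K(x_{s+1}^t\mid x^s,y^t)$$

defines a metric. Consider a reference with this prior whose maps and window are computable, whose reports are rational, and whose common randomness consists of fair bits. Its metric $M$ is computable.

By (1), $|\mathcal X|^{-(t-s)}M_{s,t}$ is a conditional subprobability. Every computable conditional subprobability is bounded by a constant times $2^{-\mathsf K}$ [11], so $M\le CM^*$. Thus (2), evaluated at $M^*$, is an explicit optimal rate function for these modems. We do not claim that the modem attaining it is itself computable.

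### C. A single-letter criterion

Let $f$ be a continuous convex function of the joint type $\hat P_{xy}$. Then $f(\hat P_{xy})$ is achievable if and only if

$$\text{every memoryless channel }V\text{ has an input law }p\text{ with }f(p\times V)\le I(p,V).\tag{11}$$

This has the form of Blackwell's approachability condition [17].

Suppose (11) holds. On a known channel, let $Q_t$ be such a law $p$ for the current kernel $V_t$. Single-letter information densities have second moments bounded in terms of the alphabet sizes. Chebyshev's inequality for martingales therefore gives, in probability and uniformly over channels,

$$\frac{\imath_n}n-\frac1n\sum_tI(Q_t,V_t)\to0,\qquad\hat P_{xy}-\frac1n\sum_tQ_t\times V_t\to0.$$

By convexity, $\imath_n/n\ge f(\hat P_{xy})-o(1)$. Moreover, $2^{\imath_n-\imath_k}$ is the product over $t$ of the ratios

$$\frac{P(Y_t\mid X^{t_{b-1}},Y^{t-1})}{P(Y_t\mid X^{t-1},Y^{t-1})},$$

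where $b$ is the frame containing $t$. Its mean is at most 1, so $\imath_k\ge\imath_n-o(n)$ in probability. This proves (6).

If (11) fails for $V$, compactness gives $f(p\times V)\ge I(p,V)+2\delta$ for all $p$ and some $\delta>0$. Uniformly over priors, $\hat P_{xy}-\hat P_x\times V\to0$ in probability. Since $\sum_y2^{-n\hat H(y)}\le(n+1)^{|\mathcal Y|}$, we also have $-\frac1n\log P(Y^n)\le\hat H(Y^n)+o(1)$ in probability. Hence $\imath_1/n\le I(\hat P_x,V)+o(1)$, and (6) fails for $k=1$.

### D. The hypotheses of Theorem 1 are needed

*The common prior.* In the password channels of [5], the first input bit decides whether the channel is good or useless forever, and the two channels have opposite passwords. No modem matches, with probability above $1/2$ on both, the two references that know the password.

*The number of references.* Let $y_t=x_t\oplus z_t$, with $z$ supported on the first $m$ symbols. There are $N=2^m$ references with uniform prior and window 1, one for each $z$, and the right one delivers $n$ bits. If $z$ is uniform, the first $m$ outputs are independent of the message. So for any hard decision modem there is a $z$ on which it delivers $n-\log N+3$ correct bits with probability at most $1/8$.

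*The window.* The following argument is of the kind used for priority encoding [21]. Let $n=4m$, and let $X',X''$ be the first two groups of $m$ input bits. Consider three channels that output erasures until time $2m$ and then reveal $X'$, or $X''$, or both, erasing everything else.

One reference sends the same $m$ bits in both groups, and another sends $2m$ distinct bits. With one-time pads both have the uniform prior, and their windows are at most $n/2$. The better of the two delivers $m$, $m$ and $2m$ bits on the three channels.

Suppose a hard decision modem, with any prior and window, comes within an integer $\Delta<m$ of these values with probability $7/8$ on each channel. Put $u=m-\Delta$ and $v=2m-\Delta$. The law of $(S,W,X',X'')$ is the same on all three channels. By Fano's inequality,

$$H(W^u\mid S,X')\le1+\frac m8,\qquad H(W^v\mid S,X',X'')\le1+\frac m4.$$

The first bound gives $H(X'\mid S,W^u)\le\Delta+1+m/8$, and the same holds for $X''$. Therefore

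$$m=H(W^v\mid S,W^u)\le H(X'\mid S,W^u)+H(X''\mid S,W^u)+H(W^v\mid S,X',X'')\le2\Delta+3+\frac m2.$$

Thus $\Delta\ge n/16-3/2$, and even two references with linear windows cannot be matched.

## VIII. Further study

The following questions remain open.

- **The exact loss.** At bounded rates, Theorem 1 loses $O(\sqrt{n(d+\log(Nn/\epsilon))})$ bits, while the examples above force a loss only of order $d+\log N$.
- **Complexity.** Our decoder searches over all indices, and evaluating the metric requires the posterior of each reference. It is not clear which families of efficient modems can be merged efficiently.
- **The prior.** By Theorem 1, the prior is the only design choice that needs knowledge of the channel. One would like to characterize the classes of channels on which it can be learned.
- **Networks.** With several senders, rates are only partially ordered, and a suitable notion of an optimal protocol is needed.
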